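\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\arb}{arb}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bt}{\bar\vartheta}

\begin{document}
\title{Functions preserving positive definiteness for arbitrary sparsity patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

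\begin{abstract}
We study functions that preserve positive definiteness when applied to the off-diagonal entries of matrices whose zeros are prescribed by an arbitrary family of graphs. Guillot and Rajaratnam [Trans. Amer. Math. Soc. 367] settled the two extreme cases: every function with $|f(x)|\le |x|$ is admissible for trees, whereas only linear functions are admissible for all complete graphs. We find the exact boundary between flexibility and rigidity, with no regularity assumption on the function. A family admits a nonlinear preserver if and only if its arboricity is bounded. For matrices with nonnegative entries, it admits one if and only if its vector chromatic number is bounded. In the latter setting we determine all preservers for every family closed under blow-ups, such as the $k$-colorable graphs: they are described by two linear inequalities on $f(x)/x$. For matrices with bounded entries, we show that every family obeys a truncated form of Schoenberg's theorem. Finally, for every graph, we determine within a factor of two the shrinkage that makes hard or soft-thresholding safe on nonnegative matrices.
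\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A classical theorem of Schoenberg \cite{Schoenberg}, freed from its continuity hypothesis by Rudin \cite{Rudin}, describes the functions on $(-1,1)$ that preserve positive semidefiniteness when applied entrywise to matrices of every size. They are the power series with nonnegative coefficients. The theorem is a rigidity statement: once the test matrices are rich enough, the Schur product theorem is the only source of preservers. In this paper we ask how rich the \emph{patterns of zeros} of the test matrices must be for rigidity to occur.

The question comes from high-dimensional statistics, where covariance matrices are routinely made sparse by passing their off-diagonal entries through the hard or soft-thresholding function
\[
f^H_\epsilon(x)=x\,\mathbf 1_{|x|>\epsilon},\qquad f^S_\epsilon(x)=\sgn(x)(|x|-\epsilon)_+
\]
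(see \cite{BickelLevina}). The output is a covariance matrix only if positivity survives. One would therefore like to know which structural assumptions on the input allow a guarantee that does not deteriorate with the dimension.

To state the problem precisely, let $I$ be one of the intervals $\R$, $[0,\infty)$ or $[-1,1]$. For a graph $G$, let $\bp_G(I)$ be the set of symmetric positive semidefinite matrices $A=(a_{ij})$ with entries in $I$ such that $a_{ij}=0$ whenever $i\neq j$ are not adjacent. For $f:I\to\R$, let $f^*[A]$ be the matrix with off-diagonal entries $f(a_{ij})$ and diagonal entries $a_{ii}$. Given a family of graphs $\G$, we call $f$ a \emph{preserver for $\G$} if
\[
f^*[A]\geq 0\qquad\text{for all } G\in\G \text{ and all } A\in\bp_G(I).
\]
A preserver also retains strict positive definiteness, because $f^*[A]=f^*[A-\delta\,\Id]+\delta\,\Id$.

This problem was introduced by Guillot and Rajaratnam \cite{GR}, who solved it for two families. For trees, the preservers on $\R$ are all the functions with $|f(x)|\le |x|$. For the complete graphs, they are only the functions $cx$ with $0\le c\le1$. For the families in between, they showed that a bound on the maximum degree suffices for nonlinear preservers to exist. Guillot, Khare and Rajaratnam \cite{GKRsparse} later asked, for functions acting on the diagonal as well, exactly which families of graphs force the conclusion of Schoenberg's theorem.

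We answer this question in the off-diagonal setting of \cite{GR}, for every family of graphs and for each of the three intervals. Each interval is governed by a different graph invariant. We write $\arb(G)$ for the \emph{arboricity} of $G$, the least number of forests covering its edges. We write $\omega(G)$ for the clique number, $\chi_v(G)$ for the vector chromatic number, and $\bt(G)$ for the Lov\'asz number of the complement of $G$ (see Section \ref{sec:review}). The value of an invariant on a family is its supremum over the family.

\begin{utheorem}\label{thm:A}
Let $I=\R$ and let $\G$ be a family of graphs. The following are equivalent:
\begin{enumerate}
\item Some nonlinear function is a preserver for $\G$;
\item There exists $c>0$ such that every $f$ with $|f(x)|\le c|x|$ is a preserver for $\G$;
\item $\arb(\G)<\infty$.
\end{enumerate}
If these conditions hold, one can take $c=1/(3\arb(\G))$. If they fail, the preservers are exactly the functions $f(x)=cx$ with $-1/(\bt(\G)-1)\le c\le 1$, where $1/\infty=0$.
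\end{utheorem}

Thus the special role of trees discovered in \cite{GR} accounts for all flexibility: a nonlinear preserver exists only when the patterns are unions of boundedly many forests. Rigidity requires neither large cliques nor short cycles. It holds for the hypercubes, and for every sequence of graphs of unbounded average degree, however large their girth.

For matrices with nonnegative entries the boundary lies elsewhere, and for many families we can list the preservers exactly. The \emph{blow-up} $G[n]$ is obtained from $G$ by replacing each vertex by $n$ pairwise nonadjacent copies, and each edge by a complete bipartite graph. We say that $\G$ is \emph{closed under blow-ups} if every blow-up of a member of $\G$ is a subgraph of a member of $\G$. Our main result is the following.

\begin{utheorem}\label{thm:B}
Let $I=[0,\infty)$, let $\G$ be a family of graphs, and let $k=\chi_v(\G)\in[2,\infty]$.
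\begin{enumerate}
\item If $k=\infty$, the preservers for $\G$ are exactly the functions $f(x)=cx$ with $0\le c\le 1$.
\item If $k<\infty$, then $f(x)=xg(x)$ is a preserver for $\G$ whenever
\begin{equation}\label{eqn:main}
(k-1)\,g(s)\geq -1\quad\text{and}\quad k\,g(t)-(k-2)\,g(s)\le 2\qquad\text{for all } s,t>0.
\end{equation}
\item If $k<\infty$ and $\G$ is closed under blow-ups, there are no other preservers for $\G$.
\end{enumerate}
In particular, for every integer $k\ge2$, condition \eqref{eqn:main} characterizes the preservers for the family of $k$-colorable graphs.
\end{utheorem}

For $k=2$, condition \eqref{eqn:main} says that $|f(x)|\le x$. As $k\to\infty$, it forces $g$ to be a constant in $[0,1]$. The two answers found in \cite{GR} are therefore the endpoints of a single scale of exact characterizations.

On a bounded interval, the complete graphs admit nonlinear preservers, all of whose Taylor coefficients are nonnegative \cite{GR}. For a general family, only an initial segment of these sign conditions remains. Define the \emph{order} $\rho(\G)$ to be the least integer $\ell\geq1$ such that the entrywise powers $R^{\circ\ell}$ of the correlation matrices $R\in\bp_G(\R)$, $G\in\G$, have uniformly bounded eigenvalues. Put $\rho(\G)=\infty$ if there is no such integer.

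\begin{utheorem}\label{thm:C}
Let $I=[-1,1]$, let $\G$ be a family of graphs, and write $\omega=\omega(\G)$ and $\rho=\rho(\G)$. Then $\rho<\infty$ if and only if $\omega<\infty$. In that case $\rho\le\omega$, and the following hold.
\begin{enumerate}
\item Every $f$ with $|f(x)|\le |x|^\omega/(\omega-1)$ is a preserver for $\G$.
\item Let $f$ be bounded and of class $C^{\rho+1}$ near the origin, with $f(0)=0$. Then some positive multiple of $f$ is a preserver for $\G$ if and only if $f^{(\ell)}(0)\geq0$ for $1\le \ell<\rho$.
\end{enumerate}
\end{utheorem}

The remaining case $\omega=\infty$ is the one treated in \cite{GR}. For $k$-colorable graphs and for triangle-free graphs we remove the smoothness hypothesis (Corollary \ref{cor:noreg}). We stress that Theorem \ref{thm:C}, and the case of bounded arboricity in Theorem \ref{thm:A}, describe preservers only up to a constant factor. We do not obtain an exact list of preservers for an individual graph such as $K_n$.

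Most work since \cite{GR} concerns functions that also act on the diagonal. In that setting, trees are treated in \cite{GKRsparse} and power functions on chordal graphs in \cite{GKRcrit}. Bouthat and Guillot recently characterized the preservers in fixed dimension on positive intervals \cite{BG1}. They also determined the admissible powers for several non-chordal graphs, and showed that every power $p\ge2$ is admissible for triangle-free graphs \cite{BG2}. For matrices without prescribed zeros, Vishwakarma \cite{Vishwakarma} extended the main theorem of \cite{GR} to functions that avoid diagonal blocks, and Damase and Pascoe \cite{DP} studied thresholding under rank constraints. The closest antecedent of Theorem \ref{thm:A} is the theorem of Davidson and Donsig \cite{DD} on Schur bounded patterns, which we discuss in Remark \ref{rem:DD}.

The rigidity proof in \cite{GR} reduces to Schoenberg's theorem by taking Kronecker products with all-ones matrices, and so needs arbitrarily large cliques. Our approach is different. We randomly replace entries of a matrix by the few values at which we wish to examine $f$, keeping their means unchanged. Grothendieck's inequality then restores positivity through a small addition to the diagonal. As $f$ is evaluated only at prescribed points, it need not even be measurable.

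Section \ref{sec:review} recalls the results that we use. Section \ref{sec:loading} introduces a quantitative measure of the loss of positivity and proves the basic perturbation lemma. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:real}, \ref{sec:nonneg} and \ref{sec:bounded} respectively. Section \ref{sec:eig} returns to thresholding on a single graph and gives eigenvalue conditions under which it is safe.

\medskip\noindent
\emph{Notation:} Graphs $G=(V,E)$ are finite and simple and have at least one edge, and families are nonempty. We write $A\geq0$ (respectively $A>0$) when $A$ is symmetric positive semidefinite (respectively definite). A \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal. The diagonal part of $A$ is denoted by $D_A$, and $f^\circ[A]:=f^*[A]-D_A$. Sums over $i\neq j$ run over ordered pairs, and $|y|$ is the Euclidean norm of a vector $y$. Testing on the zero matrix shows that preservers vanish at the origin. We therefore always assume $f(0)=0$, and we write
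\[
g(x):=f(x)/x\quad(x\neq0),\qquad g(0):=0 .
\]

%%%%%
\section{Review of relevant results}\label{sec:review}

We first record the results of Guillot and Rajaratnam mentioned above.

\begin{theorem}[{\cite[Sections 3 and 4]{GR}}]\label{thm:GR}\
\begin{enumerate}
\item Let $0<\alpha\le\infty$. Then $f^*[A]\geq0$ for all $A\geq0$ of all sizes with entries in $(-\alpha,\alpha)$ if and only if $f(x)=\sum_{\ell\geq1}c_\ell x^\ell$ with all $c_\ell\geq0$ and $|f(x)|\le|x|$ on $(-\alpha,\alpha)$.
\item Let $G$ be connected and $\epsilon>0$. Then $f^S_\epsilon$ is a preserver for $\{G\}$ on $\R$ if and only if $G$ is a tree. In that case, so is every $f$ with $|f(x)|\le|x|$.
\end{enumerate}
\end{theorem}

The \emph{vector chromatic number} $\chi_v(G)$ of Karger, Motwani and Sudan \cite{KMS} is the least real $k\geq2$ for which there is a correlation matrix $C=(c_{ij})$ with $c_{ij}\le-1/(k-1)$ on every edge of $G$. Requiring equality on every edge gives $\bt(G)$. Both numbers are values of semidefinite programs, and they have the following dual descriptions.

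\begin{theorem}[see Lov\'asz \cite{Lovasz}, Schrijver \cite{Schrijver}, Galtman \cite{Galtman}]\label{thm:theta}
The maximum of $\sum_{i,j}a_{ij}$ over all $A\in\bp_G(I)$ of trace one equals $\bt(G)$ if $I=\R$, and $\chi_v(G)$ if $I=[0,\infty)$. In both cases, it also equals the maximum of $\lambda_{\max}(R)$ over the correlation matrices $R\in\bp_G(I)$. Moreover, $\omega(G)\le\chi_v(G)\le\bt(G)\le\chi(G)$, where $\chi$ is the chromatic number.
\end{theorem}

\begin{theorem}[Nash-Williams \cite{NW}]\label{thm:NW}
The arboricity of $G$ is the maximum of $\lceil |E(H)|/(|V(H)|-1)\rceil$ over the subgraphs $H$ of $G$.
\end{theorem}

Every subgraph of $G$ has a vertex of degree less than $2\arb(G)$, so $\chi(G)\le2\arb(G)$. The finiteness conditions in Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are therefore successively weaker, and they are strictly so. Bipartite graphs have $\chi_v=2$ and unbounded arboricity. Alon \cite{Alon} constructed regular triangle-free graphs whose adjacency matrices $M$ satisfy $\lambda_{\max}(M)/|\lambda_{\min}(M)|\to\infty$. Taking $R=\Id+M/|\lambda_{\min}(M)|$ shows that $\chi_v$ is unbounded on triangle-free graphs.

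Finally, we need three standard tools.

\begin{theorem}[see {\cite[Theorems 3.5.1, 7.2.11 and 4.4.5]{Vershynin}}]\label{thm:tools}\
\begin{enumerate}
\item \textup{(Grothendieck)} For real numbers $x_{ij}$ and unit vectors $z_i,z_j'$ in a real Hilbert space,
\[
\Big|\sum_{i,j} x_{ij}\langle z_i,z_j'\rangle\Big|\le 2\max_{\sigma_i,\tau_j\in\{\pm1\}}\sum_{i,j} x_{ij}\sigma_i\tau_j .
\]
\item \textup{(Sudakov--Fernique)} If $(P_\sigma)$ and $(Q_\sigma)$ are centered Gaussian vectors with $\E(P_\sigma-P_\tau)^2\le\E(Q_\sigma-Q_\tau)^2$ for all $\sigma,\tau$, then $\E\max_\sigma P_\sigma\le\E\max_\sigma Q_\sigma$.
\item There is an absolute constant $K\geq1$ such that an $n\times n$ matrix with independent centered entries bounded by $\epsilon$ has operator norm at most $K\epsilon\sqrt n$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

%%%%%
\section{Diagonal loading}\label{sec:loading}

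It is convenient to measure how far a function is from being a preserver.

\begin{definition}
The \emph{loading} of $f:I\to\R$ on a graph $G$ is
\[
\Lambda_G(f):=\inf\{\lambda\geq0:\ \lambda D_A+f^\circ[A]\geq0\text{ for all }A\in\bp_G(I)\}\in[0,\infty].
\]
For a family $\G$, we set $\Lambda_\G(f):=\sup_{G\in\G}\Lambda_G(f)$.
\end{definition}

The infimum is attained when it is finite. Hence $f$ is a preserver if and only if $\Lambda_\G(f)\le1$, and a positive multiple of $f$ is a preserver if and only if $\Lambda_\G(f)<\infty$. The loading is subadditive and positively homogeneous in $f$. Padding matrices with zeros shows that $\Lambda_H\le\Lambda_G$ when $H$ is a subgraph of $G$.

Every $A\in\bp_G(I)$ can be written as $D_A^{1/2}RD_A^{1/2}$ for a correlation matrix $R=(r_{ij})\in\bp_G(I)$, where we take $r_{ij}=0$ for $j\ne i$ if $a_{ii}=0$. To prove that $\Lambda_G(f)\le\lambda$, it therefore suffices to show that
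\begin{equation}\label{eqn:suff}
-\sum_{i\neq j}g(a_{ij})\,r_{ij}\,y_iy_j\le\lambda|y|^2\qquad\text{for all }A\in\bp_G(I),\ y\in\R^V .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $G$ be a graph and suppose $\Lambda:=\Lambda_G(f)<\infty$.
\begin{enumerate}
\item $|g(x)|\le\Lambda$ for all $x\in I$.
\item If $I$ is unbounded, then for all $A\in\bp_G(I)$, $u\in(0,\infty)^V$ and $y\in\R^V$,
\begin{equation}\label{eqn:test}
\Lambda\sum_i a_{ii}y_i^2+\sum_{i\neq j}a_{ij}\,y_iy_j\,g(u_iu_ja_{ij})\geq0 .
\end{equation}
\item For $c\in\R$, we have $\Lambda_G(cx)=\max\{c,-(k-1)c\}$, where $k=\bt(G)$ if $I=\R$, and $k=\chi_v(G)$ if $I=[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), place the matrix $\left(\begin{smallmatrix}|x|&x\\x&|x|\end{smallmatrix}\right)$ on an edge. For (2), use the matrix $(u_iu_ja_{ij})\in\bp_G(I)$ and the vector $(y_i/u_i)$. For (3), note that the eigenvalues of $R-\Id$ lie in $[-1,k-1]$ by Theorem \ref{thm:theta}, and that each endpoint is attained for some correlation matrix $R\in\bp_G(I)$.
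\end{proof}

The next lemma says that centered noise can be absorbed by a diagonal matrix of small trace. It requires no bound on the degrees or on the operator norm, which is what allows us to treat arbitrary graphs. Grothendieck's inequality was used in a similar way for sparse random graphs by Gu\'edon and Vershynin \cite{GV}.

\begin{lemma}\label{lem:repair}
Let $H=(V,E)$ be a bipartite graph. Let $X=(x_{ij})$ be a random symmetric matrix that vanishes outside the edges of $H$, and whose entries $x_e$, $e\in E$, are independent, centered and finitely valued. Then there is a random diagonal matrix $\Delta\geq0$ such that $\Delta+X\geq0$ and
\[
\E\tr\Delta\le6\sum_{i\in V}\Big(\sum_j\E x_{ij}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\|X\|:=\max_{\sigma\in\{\pm1\}^V}\sum_{\{i,j\}\in E}x_{ij}\sigma_i\sigma_j$. By semidefinite programming duality (both problems are strictly feasible),
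\[
\min\{\tr\Delta:\ \Delta\text{ diagonal},\ \Delta+X\geq0\}=\max\{-\tr(XC):\ C\text{ a correlation matrix}\}.
\]
Since $H$ is bipartite, Theorem \ref{thm:tools}(1) bounds the right-hand side by $4\|X\|$. Let $\Delta$ be a minimizer. Its entries are nonnegative because $X$ has zero diagonal.

It remains to estimate $\E\|X\|$. Let $Y=X-X'$, where $X'$ is an independent copy of $X$. Let $\gamma_e$ ($e\in E$) and $\gamma_i$ ($i\in V$) be further independent standard Gaussian variables. The entries $y_e$ of $Y$ are independent and symmetric, and $\E|\gamma_e|=\sqrt{2/\pi}$. Two applications of Jensen's inequality give
\[
\E\|X\|\le\E\|Y\|\le\sqrt{\pi/2}\ \E\max_\sigma P_\sigma,\qquad P_\sigma:=\sum_{e=\{i,j\}\in E}\gamma_e\,y_e\,\sigma_i\sigma_j .
\]
Condition on $Y$, and set $t_i:=(\sum_jy_{ij}^2)^{1/2}$ and $Q_\sigma:=\sum_i\gamma_it_i\sigma_i$. An edge contributes to $P_\sigma-P_\tau$ only if $\sigma$ and $\tau$ differ at one of its endpoints. Hence, conditionally on $Y$,
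\[
\E(P_\sigma-P_\tau)^2\le4\sum_{i:\,\sigma_i\neq\tau_i}t_i^2=\E(Q_\sigma-Q_\tau)^2 .
\]
By Theorem \ref{thm:tools}(2), the conditional expectation of $\max_\sigma P_\sigma$ is at most $\sqrt{2/\pi}\sum_it_i$. Therefore
\[
\E\|X\|\le\sum_i\E t_i\le\sqrt2\sum_i\Big(\sum_j\E x_{ij}^2\Big)^{1/2}.
\]
The result follows since $4\sqrt2<6$.
\end{proof}

%%%%%
\section{Matrices with real entries}\label{sec:real}

In this section $I=\R$. We measure the nonlinearity of $f$ by
\[
\nu(f):=\sup_{s,t>0}\frac{\sqrt{st}}{s+t}\,|g(s)-g(-t)| ,
\]
which vanishes if and only if $f$ is linear. For $s,t>0$, let $\xi_{s,t}$ be the random variable equal to $s$ with probability $t/(s+t)$, and to $-t$ otherwise. Then
\begin{equation}\label{eqn:xi}
\E\xi_{s,t}=0,\qquad\E\xi_{s,t}^2=st,\qquad\E f(\xi_{s,t})=\frac{st}{s+t}\big(g(s)-g(-t)\big).
\end{equation}
Theorem \ref{thm:A} follows from an estimate that is valid for each individual graph.

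\begin{theorem}\label{thm:real}
For every graph $G$ and every $f:\R\to\R$ with $f(0)=0$,
\[
\frac{\nu(f)}{9}\sqrt{\arb(G)}\ \le\ \Lambda_G(f)\ \le\ 2\|g\|_\infty\sqrt{\arb(G)\,(\bt(G)-1)} .
\]
If $G$ is triangle-free, the factor $\bt(G)-1$ can be omitted.
\end{theorem}

\begin{proof}
Write $d=\arb(G)$. We begin with the upper bound. Partition the edges into $d$ forests, and orient each tree toward a root. Every vertex then has out-degree at most $d$. A correlation matrix $R$ satisfies $R^2\le\lambda_{\max}(R)R$, and comparing diagonal entries gives
\begin{equation}\label{eqn:rows}
\sum_{i:\,i\neq j}r_{ij}^2\le\lambda_{\max}(R)-1\qquad\text{for every } j.
\end{equation}
For $R\in\bp_G(\R)$, the Cauchy--Schwarz inequality and Theorem \ref{thm:theta} now yield
\[
\sum_{i\neq j}|r_{ij}y_iy_j|=2\sum_{i\to j}|y_i|\,|r_{ij}y_j|
\le2\Big(\sum_{i\to j}y_i^2\Big)^{1/2}\Big(\sum_{i\to j}r_{ij}^2y_j^2\Big)^{1/2}\le2\sqrt{d(\bt(G)-1)}\,|y|^2 .
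\]
The upper bound follows from \eqref{eqn:suff}. If $G$ is triangle-free, write $R$ as a Gram matrix. The vectors attached to the neighbors of $j$ are orthonormal, so the left-hand side of \eqref{eqn:rows} is at most $1$ by Bessel's inequality.

For the lower bound, assume $\Lambda:=\Lambda_G(f)<\infty$. We claim that $G$ has a subgraph with $n\geq2$ vertices and at least $dn/2$ edges. If $d=1$, take a single edge. If $d\geq2$, Theorem \ref{thm:NW} gives a subgraph with $n\geq2$ vertices and at least
\[
(d-1)(n-1)+1=\frac{dn}{2}+\frac{(d-2)(n-2)}{2}
\]
edges, which proves the claim. Some bipartition of this subgraph cuts at least half of its edges. We thus obtain a bipartite subgraph $H$ of $G$ with $n$ vertices and $m\geq dn/4$ edges.

Fix $s,t>0$, and let $X$ carry independent copies of $\xi_{s,t}$ on the edges of $H$. Lemma \ref{lem:repair} provides $\Delta$ with $\Delta+X\in\bp_H(\R)$ and
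\[
\E\tr\Delta\le6\sqrt{st}\sum_i\sqrt{\deg_H(i)}\le6\sqrt{2mn\,st}.
\]
We have $\Lambda\Delta+f^\circ[X]\geq0$. Evaluate this quadratic form at the two vectors that equal $1$ on one side of $H$ and are constantly $1$, or constantly $-1$, on the other. This gives $2|\sum_ef(x_e)|\le\Lambda\tr\Delta$. Taking expectations and using \eqref{eqn:xi}, we obtain
\[
2m\,\frac{st}{s+t}\,|g(s)-g(-t)|\le6\Lambda\sqrt{2mn\,st}.
\]
Hence $\Lambda\geq\frac16\sqrt{2m/n}\,\nu(f)\geq\frac16\sqrt{d/2}\,\nu(f)\geq\frac19\sqrt d\,\nu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
($3\Rightarrow2$) Since $\bt(G)\le2\arb(G)$, Theorem \ref{thm:real} gives $\Lambda_\G(f)\le3\arb(\G)\|g\|_\infty$.

($2\Rightarrow1$) This is clear.

($1\Rightarrow3$) If $f$ is a nonlinear preserver, then $\nu(f)>0$, and $\arb(\G)\le81/\nu(f)^2$ by Theorem \ref{thm:real}.

The description of the linear preservers follows from Lemma \ref{lem:basic}(3).
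\end{proof}

\begin{remark}\label{rem:DD}
On triangle-free graphs, and on graphs of bounded chromatic number, every nonlinear $f$ with $|f(x)|\le|x|$ thus has loading of exact order $\sqrt{\arb(G)}$. The same square root appears in the work of Davidson and Donsig \cite{DD}, which builds on results of Varopoulos and Pisier. They show that every bounded matrix supported on a pattern is a Schur multiplier if and only if the pattern splits into a part with boundedly many entries in each row and a part with boundedly many in each column. Our upper bound uses this splitting, and our lower bound is related to the random-sign arguments of that theory. The difference is that a Schur multiplier may be chosen freely, whereas here one function is fixed in advance and the multiplier $(g(a_{ij}))$ is determined by the matrix on which it acts.
\end{remark}

%%%%%
\section{Matrices with nonnegative entries}\label{sec:nonneg}

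In this section $I=[0,\infty)$. Centered entries are no longer available. Instead, we start from an extremal matrix in Theorem \ref{thm:theta} and randomly round its entries without changing their means, as in the sparsification method of Achlioptas and McSherry \cite{AM}.

\subsection{A sufficient condition}
For a bounded function $g$ and $k\geq2$, define
\[
\Phi_k(g):=\sup_{s,t>0}\ \max\Big\{\frac{k\,g(t)-(k-2)\,g(s)}{2},\ -(k-1)\,g(s)\Big\}.
\]
Condition \eqref{eqn:main} holds if and only if $g$ is bounded and $\Phi_k(g)\le1$.

\begin{proposition}\label{prop:upper}
If $\chi_v(G)\le k$ and $g$ is bounded, then $\Lambda_G(f)\le\Phi_k(g)$.
\end{proposition}

\begin{proof}
Let $c-b$ and $c+b$ be the infimum and supremum of $g$ on $(0,\infty)$. For a correlation matrix $R\in\bp_G([0,\infty))$, Theorem \ref{thm:theta} gives $\sum_{i\neq j}r_{ij}|y_i||y_j|\le(k-1)|y|^2$. Hence $\Lambda_G(f-cx)\le(k-1)b$ by \eqref{eqn:suff}. Using Lemma \ref{lem:basic}(3), we conclude that
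\[
\Lambda_G(f)\le\max\{c,-(k-1)c\}+(k-1)b=\Phi_k(g).\qedhere
\]
\end{proof}

\subsection{Characterization for families closed under blow-ups}
In \eqref{eqn:test}, the point at which $g$ is evaluated on an edge is tied to the weight of that edge. The following lemma shows that blow-ups remove this constraint entirely.

\begin{lemma}\label{lem:decouple}
Let $H=(V,E)$ be a graph, and suppose $\Lambda_{H[n]}(f)\le\Lambda<\infty$ for all $n$. Let $W=(w_{ij})\in\bp_H([0,\infty))$, and let $t_{ij}=t_{ji}>0$ be arbitrary. Then
\[
\Lambda\sum_iw_{ii}y_i^2+\sum_{i\neq j}w_{ij}\,y_iy_j\,g(t_{ij})\geq0\qquad\text{for all }y\in\R^V.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that $\delta w_{ij}\le t_{ij}$ for all $i\neq j$, and let $J_n$ be the $n\times n$ all-ones matrix. Let $B_0$ be the block matrix with diagonal blocks $\delta nw_{ii}\Id_n$ and off-diagonal blocks $\delta w_{ij}J_n$. Since $n\,\Id_n\geq J_n$, we have $B_0\geq\delta\,W\otimes J_n\geq0$.

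For each edge $e=\{i,j\}$, replace the entries of the $(i,j)$ block by independent random variables equal to $t_{ij}$ with probability $\delta w_{ij}/t_{ij}$, and to $0$ otherwise. Change the $(j,i)$ block symmetrically. This adds to $B_0$ a centered matrix $X^e$ that is supported on a copy of $K_{n,n}$ and has entries bounded by $t_{ij}$. Lemma \ref{lem:repair} gives a diagonal matrix $\Delta^e\geq0$ with $\Delta^e+X^e\geq0$ and $\E\tr\Delta^e\le12\,t_{ij}n^{3/2}$. Thus
\[
B:=B_0+\sum_{e\in E}(X^e+\Delta^e)\in\bp_{H[n]}([0,\infty)).
\]
An entry $b$ of the $(i,j)$ block of $B$, $i\ne j$, satisfies $\E f(b)=\delta w_{ij}g(t_{ij})$. Evaluate $\Lambda D_B+f^\circ[B]\geq0$ at the vector equal to $y_i$ on all copies of $i$, and take expectations:
\[
\delta n^2\Big(\Lambda\sum_iw_{ii}y_i^2+\sum_{i\neq j}w_{ij}\,y_iy_j\,g(t_{ij})\Big)+O(n^{3/2})\geq0 .
\]
Divide by $\delta n^2$ and let $n\to\infty$.
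\end{proof}

\begin{theorem}\label{thm:exact}
Let $\G$ be closed under blow-ups, with $k=\chi_v(\G)<\infty$. Then $\Lambda_\G(f)=\Phi_k(g)$ if $g$ is bounded, and $\Lambda_\G(f)=\infty$ otherwise.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(1) we may assume that $g$ is bounded. Then $\Lambda:=\Lambda_\G(f)\le\Phi_k(g)$ by Proposition \ref{prop:upper}.

For the reverse inequality, let $G=(V,E)\in\G$ and $k'=\chi_v(G)$. Choose $A\in\bp_G([0,\infty))$ with $\tr A=1$ and $\sum_{i\neq j}a_{ij}=k'-1$. Choose also a correlation matrix $C$ with $c_{ij}\le-1/(k'-1)$ on the edges of $G$. Then $\sum_{i\neq j}a_{ij}c_{ij}\le-1$, while $1+\sum_{i\neq j}a_{ij}c_{ij}=\tr(AC)\geq0$. Therefore
\begin{equation}\label{eqn:slack}
\sum_{i\neq j}a_{ij}c_{ij}=-1 .
\end{equation}
Define a matrix $W$ indexed by $V\times\{\pm1\}$ by
\[
w_{(i,\sigma),(j,\tau)}:=\tfrac14\,a_{ij}\,(1+\sigma\tau c_{ij}).
\]
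It is positive semidefinite by the Schur product theorem, and its entries are nonnegative. It vanishes between the two copies of a vertex, because $c_{ii}=1$. Hence $W\in\bp_{G[2]}([0,\infty))$. Its trace is $1$. By \eqref{eqn:slack}, its off-diagonal entries with $\sigma=\tau$ sum to $(k'-2)/2$, and those with $\sigma\neq\tau$ sum to $k'/2$.

Since $G[2][n]=G[2n]$, Lemma \ref{lem:decouple} applies to $H=G[2]$. Fix $s,t>0$. First take $y_{(i,\sigma)}=\sigma$, and assign the value $s$ to the pairs with $\sigma=\tau$ and the value $t$ to the others. Then take $y\equiv1$, and assign the value $s$ to every pair. These two choices give
\[
\Lambda+\frac{k'-2}{2}\,g(s)-\frac{k'}{2}\,g(t)\geq0\qquad\text{and}\qquad\Lambda+(k'-1)\,g(s)\geq0 .
\]
Choosing $G\in\G$ with $k'$ arbitrarily close to $k$, we obtain $\Lambda\geq\Phi_k(g)$.
\end{proof}

\subsection{Proof of the main result}
It remains to prove rigidity for an arbitrary family with $\chi_v(\G)=\infty$. We must now work inside the given graphs, whose extremal matrices may have entries of widely different sizes. We will only be able to prescribe the entries on some of the edges crossing a cut. The next lemma eliminates the edges that do not cross the cut. For a fixed $q>1$, write
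\[
\nabla g(x):=g(qx)-g(x).
\]

\begin{lemma}\label{lem:cut}
Suppose $\Lambda:=\Lambda_G(f)<\infty$. For every partition $V=S\sqcup T$, every $B\in\bp_G([0,\infty))$ and every $u\in(0,\infty)^V$,
\[
\Big|\sum_{i\in S,\,j\in T}b_{ij}\,\nabla^2g(u_iu_jb_{ij})\Big|\le2\Lambda\tr B .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_i$ be independent and uniform on $\{0,1\}$, and let $\sigma\in\{\pm1\}^V$. Apply \eqref{eqn:test} to $B$, with $u_iq^{\varepsilon_i}$ in place of $u_i$ and with $y_i=\sigma_i(-1)^{\varepsilon_i}$. Taking expectations gives
\begin{equation}\label{eqn:second}
\Lambda\tr B+\frac14\sum_{i\neq j}\sigma_i\sigma_j\,b_{ij}\,\nabla^2g(u_iu_jb_{ij})\geq0 .
\end{equation}
This holds for every $u$. Multiply $u_i$ by $q^{\ell/2}$ for $i\in S$ and by $q^{-\ell/2}$ for $i\in T$, and average \eqref{eqn:second} over $\ell=1,\dots,n$. The terms joining $S$ to $T$ do not depend on $\ell$. Every other term is a multiple of
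\[
\frac1n\sum_{\ell=1}^n\nabla^2g(q^{\ell}x)\qquad\text{or}\qquad\frac1n\sum_{\ell=1}^n\nabla^2g(q^{-\ell}x)
\]
for some $x$. These sums telescope, and $g$ is bounded, so the averages tend to $0$ as $n\to\infty$. To finish, take $\sigma=1$ on $S$, and $\sigma$ constantly $1$ or constantly $-1$ on $T$.
\end{proof}

\begin{theorem}\label{thm:nonneg}
For every graph $G$, every $f:[0,\infty)\to\R$ with $f(0)=0$, every $t>0$ and every $1<q\le2$,
\[
\Lambda_G(f)\geq\frac{\sqrt{\chi_v(G)-1}}{1152}\,\big|\nabla^3g(t)\big| .
\]
\end{theorem}

\begin{proof}
Assume $\Lambda:=\Lambda_G(f)<\infty$, and put $\kappa:=\chi_v(G)-1\geq1$.

\emph{Step 1: an extremal matrix.} Choose a correlation matrix $R\in\bp_G([0,\infty))$ with $\lambda_{\max}(R)=\kappa+1$. By the Perron--Frobenius theorem, this eigenvalue has a nonnegative unit eigenvector $v$. Discard the vertices with $v_i=0$. This changes neither $\lambda_{\max}(R)$ nor the eigenvector equation, and it cannot increase the loading. Set $a_{ij}:=v_iv_jr_{ij}$ and $d_i:=a_{ii}=v_i^2>0$. The eigenvector equation and \eqref{eqn:rows} give
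\begin{equation}\label{eqn:perron}
\sum_id_i=1,\qquad\sum_{j:\,j\neq i}a_{ij}=\kappa d_i,\qquad\sum_{i\neq j}\frac{a_{ij}^2}{d_i}=\sum_jd_j\sum_{i:\,i\neq j}r_{ij}^2\le\kappa .
\end{equation}

\emph{Step 2: the choice of edges.} Give the edge $\{i,j\}$ the weight $a_{ij}$, so that the total weight is $\kappa/2$. Orient every edge $i\to j$ in such a way that $d_i\le d_j$, and call it \emph{light} if $a_{ij}\le4d_i$. By the last inequality in \eqref{eqn:perron}, the edges that are not light have total weight at most $\kappa/4$. The light edges therefore have total weight at least $\kappa/4$. In a uniformly random partition $V=S\sqcup T$, a given edge is directed from $S$ to $T$ with probability $1/4$. We may thus fix a partition for which the set $F$ of light edges directed from $S$ to $T$ has weight $\mu\geq\kappa/16$.

\emph{Step 3: two roundings.} Let $\theta\in\{1,q\}$. Independently for each edge $i\to j$ in $F$, replace the entries $a_{ij}=a_{ji}$ by $4\theta d_i$ with probability $a_{ij}/(4\theta d_i)$, and by $0$ otherwise. This adds to $A$ a centered matrix $X$ supported on the bipartite graph $F$, and
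\[
\E x_{ij}^2\le8\min(d_i,d_j)\,a_{ij},\qquad\text{so that}\qquad\sum_j\E x_{ij}^2\le8\kappa d_i^2\quad\text{for every } i\in V .
\]
Let $\Delta$ be given by Lemma \ref{lem:repair}. Then $B:=A+X+\Delta\in\bp_G([0,\infty))$, and
\[
\E\tr B\le1+6\sqrt{8\kappa}\le18\sqrt\kappa .
\]

\emph{Step 4: comparison.} Put $u_i=t/(4d_i)$ for $i\in S$, and $u_j=1$ for $j\in T$. On an edge of $F$, either $b_{ij}=0$ or $u_iu_jb_{ij}=\theta t$. Hence
\[
\E\big[b_{ij}\,\nabla^2g(u_iu_jb_{ij})\big]=a_{ij}\,\nabla^2g(\theta t)\qquad\text{on } F.
\]
The remaining edges between $S$ and $T$ contribute to the sum in Lemma \ref{lem:cut} a number $Z$ that is not random and does not depend on $\theta$. Taking expectations in that lemma, we find
\[
|\mu\,\nabla^2g(\theta t)+Z|\le36\Lambda\sqrt\kappa\qquad\text{for }\theta=1\text{ and }\theta=q .
\]
Subtracting eliminates $Z$ and gives $\mu\,|\nabla^3g(t)|\le72\Lambda\sqrt\kappa$. Since $\mu\geq\kappa/16$, the theorem follows.
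\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $k=\infty$ and let $f$ be a preserver. By Theorem \ref{thm:nonneg}, $\nabla^3g(t)=0$ for all $t>0$ and $1<q\le2$. The sequence $n\mapsto g(q^nt)$ is therefore a polynomial in $n$. It is bounded by Lemma \ref{lem:basic}(1), so it is constant. Thus $g(qt)=g(t)$ for all such $t$ and $q$, and $g$ is constant on $(0,\infty)$. Part (1) now follows from Lemma \ref{lem:basic}(3).

Part (2) is Proposition \ref{prop:upper}, and part (3) follows from Theorem \ref{thm:exact}. Finally, the family of $k$-colorable graphs is closed under blow-ups. It contains $K_k$, so its vector chromatic number is $k$ by Theorem \ref{thm:theta}.
\end{proof}

\begin{corollary}\label{cor:contraction}
Let $G$ be a graph and $c\geq0$. Every $f:[0,\infty)\to\R$ with $|f(x)|\le cx$ is a preserver for $\{G\}$ if and only if $c\le1/(\chi_v(G)-1)$.
\end{corollary}

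\begin{proof}
Sufficiency follows from Proposition \ref{prop:upper}. For necessity, apply Lemma \ref{lem:basic}(3) to $-cx$.
\end{proof}

For nonnegative matrices, this is the sharp form of the sufficient condition in \cite{GR}, which requires $c$ to be smaller than the reciprocal of the maximum degree.

%%%%%
\section{Matrices with bounded entries}\label{sec:bounded}

In this section $I=[-1,1]$, so that the test matrices include all correlation matrices with the given pattern.

\subsection{Preliminary results}
We first show that excluding a large clique makes a fixed power of each row summable. The lemma below is a relative of the bound of Alon and Kahale \cite{AK} on the Lov\'asz number, which also uses induction on neighborhoods.

\begin{lemma}\label{lem:clique}
Let $r\geq1$, and let $z_1,\dots,z_n$ be unit vectors, no $r+1$ of which are pairwise non-orthogonal. Then $\sum_j|\langle z,z_j\rangle|^{r+1}\le r$ for every unit vector $z$. Consequently, if $\omega(G)\le\omega$, every correlation matrix $R\in\bp_G(\R)$ satisfies
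\begin{equation}\label{eqn:clique}
\sum_{j:\,j\neq i}|r_{ij}|^\omega\le\omega-1\qquad\text{for every } i .
\end{equation}
\end{lemma}

\begin{proof}
The case $r=1$ is Bessel's inequality. Let $r\geq2$ and argue by induction. After changing signs, we may assume $x_j:=\langle z,z_j\rangle\in[0,1]$. Write $i\sim j$ if $i\neq j$ and $\langle z_i,z_j\rangle\neq0$. Put
\[
\Sigma:=\sum_jx_j^{r+1}=\Big\langle z,\sum_jx_j^rz_j\Big\rangle .
\]
Using $x_j^{2r}\le x_j^{r+1}$ and $2x_i^rx_j^r\le x_i^{r+1}x_j^{r-1}+x_i^{r-1}x_j^{r+1}$, we obtain
\[
\Sigma^2\le\Big|\sum_jx_j^rz_j\Big|^2\le\Sigma+\sum_ix_i^{r+1}\sum_{j:\,j\sim i}x_j^{r-1}|\langle z_i,z_j\rangle| .
\]
For fixed $i$, no $r$ of the vectors $z_j$ with $j\sim i$ are pairwise non-orthogonal. The induction hypothesis, applied with $z$ and with $z_i$, shows that $\sum_{j\sim i}x_j^r$ and $\sum_{j\sim i}|\langle z_i,z_j\rangle|^r$ are both at most $r-1$. By H\"older's inequality, so is the inner sum above. Hence $\Sigma^2\le r\Sigma$.

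For \eqref{eqn:clique}, write $R$ as a Gram matrix and apply the first assertion, with $r=\omega-1$, to the neighbors of $i$.
\end{proof}

Let $\bt_\ell(\G)$ be the supremum of $\lambda_{\max}(R^{\circ\ell})$ over the correlation matrices $R\in\bp_G(\R)$, $G\in\G$. If $\lambda\,\Id-R^{\circ\ell}\geq0$, then taking the Schur product with $R$ gives $\lambda\,\Id-R^{\circ(\ell+1)}\geq0$. Thus $\bt_\ell(\G)$ is nonincreasing in $\ell$, and it is finite exactly when $\ell\geq\rho(\G)$.

\subsection{A truncated form of Schoenberg's theorem}

\begin{proposition}\label{prop:taylor}
Suppose $\rho=\rho(\G)<\infty$, and let $p$ be the least even integer with $p\geq\rho$. Let $f:[-1,1]\to\R$ be bounded, with
\[
f(x)=\sum_{\ell=1}^{p-1}c_\ell x^\ell+O(x^p)\qquad(x\to0).
\]
Then $\Lambda_\G(f)<\infty$ if and only if $c_\ell\geq0$ for $1\le\ell<\rho$.
\end{proposition}

\begin{proof}
Write $f=P+h$, where $P(x)=\sum_{\ell=1}^{p-1}c_\ell x^\ell$. Since $f$ is bounded, $|h(x)|\le Mx^p$ on $[-1,1]$ for some $M$. Let $G\in\G$, and let $A\in\bp_G([-1,1])$ have correlation matrix $R$. Since $|a_{ij}|\le|r_{ij}|$, the left-hand side of \eqref{eqn:suff} for the function $\pm h$ is at most
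\[
M\sum_{i\neq j}r_{ij}^p|y_i||y_j|\le M(\bt_p(\G)-1)|y|^2 .
\]
Both $h$ and $-h$ therefore have finite loading, and we may assume $f=P$.

($\Leftarrow$) The off-diagonal part of $A^{\circ\ell}$ is $D_A^{\ell/2}(R^{\circ\ell}-\Id)D_A^{\ell/2}$. Since $D_A^\ell\le D_A$, this matrix lies between $-D_A$ and $(\lambda_{\max}(R^{\circ\ell})-1)D_A$. Hence $x^\ell$ has finite loading for every $\ell\geq1$, and $-x^\ell$ has finite loading for $\ell\geq\rho$. The claim follows by subadditivity.

($\Rightarrow$) Let $\Lambda:=\Lambda_\G(P)<\infty$, and fix $1\le m<\rho$. Let $U$ be uniformly distributed on $p$ distinct points of $[0,1]$. Vandermonde matrices are invertible, so there is a function $Z$ of $U$ such that, for $0\le\ell<p$,
\[
\E[ZU^\ell]=\begin{cases}1&\text{if }\ell=m,\\0&\text{otherwise.}\end{cases}
\]
Let $G\in\G$, let $R\in\bp_G(\R)$ be a correlation matrix, and let $v$ be a unit eigenvector for $\lambda_{\max}(R^{\circ m})$. Attach to the vertices independent copies $(U_i,Z_i)$ of $(U,Z)$, and set $A:=(U_iU_jr_{ij})\in\bp_G([-1,1])$. For $i\neq j$, independence gives $\E[Z_iZ_jP(a_{ij})]=c_mr_{ij}^m$. Evaluating $\Lambda D_A+P^\circ[A]\geq0$ at the vector $(v_iZ_i)$ and taking expectations, we obtain
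\[
\Lambda\,\E[Z^2U^2]+c_m\big(\lambda_{\max}(R^{\circ m})-1\big)\geq0 .
\]
As $\bt_m(\G)=\infty$, this forces $c_m\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $\omega=\infty$, placing all-ones blocks on large cliques shows that $\rho=\infty$. If $\omega<\infty$, then \eqref{eqn:clique} and Gershgorin's theorem give $\bt_\omega(\G)\le\omega$, so $\rho\le\omega$.

Under the hypothesis of (1), we have $|g(a_{ij})r_{ij}|\le|r_{ij}|^\omega/(\omega-1)$. By \eqref{eqn:clique} and Gershgorin's theorem, \eqref{eqn:suff} holds with $\lambda=1$. Part (2) follows from Proposition \ref{prop:taylor} and Taylor's theorem, since $p\le\rho+1$.
\end{proof}

\begin{remark}
The order takes arbitrarily large finite values. Alon and Szegedy \cite{AS} showed that, for some $\delta>0$ and all large $r$ and $d$, there are $n\geq d^{\delta\log r/\log\log r}$ unit vectors in $\R^d$ with no $r+1$ pairwise non-orthogonal. If $R$ is their Gram matrix, then $R^{\circ\ell}$ has trace $n$ and rank at most $d^\ell$. The family of graphs with clique number at most $r$ therefore has order between $\delta\log r/\log\log r$ and $r$.
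\end{remark}

By Theorem \ref{thm:GR}(2), a universally safe level of soft-thresholding exists on $\R$ only in the absence of cycles. Normalizing the entries changes the answer considerably.

\begin{corollary}\label{cor:level}
There exists $0<\epsilon<1$ such that $f_\epsilon^S$ is a preserver for $\G$ on $[-1,1]$ if and only if $\omega=\omega(\G)<\infty$. In that case every $\epsilon\geq(1-1/\omega)^{\omega/(\omega-1)}$ has this property. For triangle-free graphs, every $\epsilon\geq1/4$ does.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:GR}(1). The stated level is the maximum of $x-x^\omega/(\omega-1)$ on $[0,1]$, so sufficiency follows from Theorem \ref{thm:C}(1).
\end{proof}

\subsection{Removing the smoothness hypothesis}
For two natural families, the expansion required in Proposition \ref{prop:taylor} is automatic.

\begin{corollary}\label{cor:noreg}
Let $f:[-1,1]\to\R$ be arbitrary, and let $k\geq2$ be an integer.
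\begin{enumerate}
\item A positive multiple of $f$ is a preserver for the $k$-colorable graphs if and only if there exist $c\in\R$ and $M\geq0$ such that $|f(x)-cx|\le Mx^2$ on $[-1,1]$.
\item A positive multiple of $f$ is a preserver for the triangle-free graphs if and only if the same condition holds with $c\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first family has order $1$, by Theorem \ref{thm:theta}. The second has order $2$, by Theorem \ref{thm:C} and Alon's graphs from Section \ref{sec:review}. In both cases $p=2$. By Proposition \ref{prop:taylor} and Lemma \ref{lem:basic}(1), it suffices to show that $\Lambda:=\sup_n\Lambda_{K_{n,n}}(f)<\infty$ implies $f(x)=cx+O(x^2)$.

Let $K$ be as in Theorem \ref{thm:tools}(3). Take $0<\epsilon\le1/K$ and $s,t\in[\epsilon/2,\epsilon]$, and put $n=\lfloor(K\epsilon)^{-2}\rfloor$. Let $X$ be an $n\times n$ matrix of independent copies of $\xi_{s,t}$. With probability at least $3/4$, the operator norm of $X$ is at most $1$. By Chebyshev's inequality, with probability at least $3/4$,
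\[
\Big|\sum_{i,j}f(x_{ij})-n^2\,\E f(\xi_{s,t})\Big|\le2\Lambda n .
\]
Fix $X$ with both properties. Then $\left(\begin{smallmatrix}\Id&X\\X^t&\Id\end{smallmatrix}\right)\in\bp_{K_{n,n}}([-1,1])$, and the two test vectors from the proof of Theorem \ref{thm:real} give $|\sum_{i,j}f(x_{ij})|\le\Lambda n$. Hence
\[
|\E f(\xi_{s,t})|\le3\Lambda/n\le6K^2\Lambda\epsilon^2 .
\]
Since $st/(s+t)\geq\epsilon/4$, equation \eqref{eqn:xi} yields $|g(s)-g(-t)|\le24K^2\Lambda\epsilon$. The oscillation of $g$ on $\{\epsilon/2\le|x|\le\epsilon\}$ is thus $O(\epsilon)$. Summing over dyadic scales, we conclude that $g(x)=c+O(|x|)$ for some $c$ as $x\to0$, $x\neq0$.
\end{proof}

%%%%%
\section{Eigenvalue inequalities for thresholded matrices}\label{sec:eig}

In practice, one may prefer to restrict the matrix rather than shrink the function. Sufficient conditions of this kind were given in \cite[Section 5]{GR} in terms of the condition number. On unbounded intervals, the loading gives the best possible condition on the smallest eigenvalue of the correlation matrix.

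\begin{proposition}\label{prop:eig}
Let $I$ be $\R$ or $[0,\infty)$, and suppose $1<\Lambda:=\Lambda_G(f)<\infty$. If $A\in\bp_G(I)$ is positive definite with correlation matrix $R$, then
\[
f^*[A]\geq\big(1-\Lambda(1-\lambda_{\min}(R))\big)D_A .
\]
In particular, $f^*[A]>0$ whenever $\lambda_{\min}(R)>1-1/\Lambda$. The constant $1-1/\Lambda$ cannot be lowered.
\end{proposition}

\begin{proof}
The inequality is the definition of $\Lambda$, applied to $A-\lambda_{\min}(R)D_A\in\bp_G(I)$.

Now let $0<\lambda<1-1/\Lambda$. Since $1/(1-\lambda)<\Lambda$, there is $B\in\bp_G(I)$ for which $\frac{1}{1-\lambda}D_B+f^\circ[B]$ is not positive semidefinite. After adding a small multiple of $\Id$, we may assume $B>0$. The matrix $A:=B+\frac{\lambda}{1-\lambda}D_B$ satisfies $A\geq\lambda D_A$, and $f^*[A]$ is not positive semidefinite.
\end{proof}

It remains to estimate the loading of the functions used in applications. Call $f$ a \emph{thresholding rule} if $0\le g\le1$, $g(x)\to0$ as $x\to0$, and $g(x)\to1$ as $|x|\to\infty$. Both $f_\epsilon^H$ and $f_\epsilon^S$ are thresholding rules. Taking $s=4\epsilon$ and $t=\epsilon$ shows that they satisfy $\nu(f)\geq3/10$.

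\begin{theorem}\label{thm:rules}
Let $G$ be any graph and let $f$ be a thresholding rule.
\begin{enumerate}
\item If $I=[0,\infty)$, then
\[
\frac{\chi_v(G)}{4}\le\max\Big\{1,\frac{\chi_v(G)-1}{3}\Big\}\le\Lambda_G(f)\le\frac{\chi_v(G)}{2}.
\]
\item If $I=\R$, then
\[
\max\Big\{\frac{\bt(G)-1}{3},\ \frac{\nu(f)}{9}\sqrt{\arb(G)}\Big\}\le\Lambda_G(f)\le\frac12+\sqrt{\arb(G)(\bt(G)-1)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (1) is Proposition \ref{prop:upper}. The upper bound in (2) follows by applying Theorem \ref{thm:real} to $f(x)-x/2$. The lower bound involving $\nu(f)$ is also contained in Theorem \ref{thm:real}, and $\Lambda_G(f)\geq1$ by Lemma \ref{lem:basic}(1).

Let $k=\chi_v(G)$ in case (1) and $k=\bt(G)$ in case (2). Choose $A\in\bp_G(I)$ with $\tr A=1$ and $\sum_{i\neq j}a_{ij}=k-1$. Independently for each vertex, set $(u_i,y_i)=(n^2,1)$ with probability $1/3$, and $(u_i,y_i)=(1/n,-1)$ with probability $2/3$. Let $i\neq j$ and $a_{ij}\neq0$. As $n\to\infty$, the number $g(u_iu_ja_{ij})$ tends to $0$ if both vertices are of the second kind, and to $1$ otherwise. Hence
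\[
\E\big[y_iy_j\,g(u_iu_ja_{ij})\big]\longrightarrow\frac19-\frac49=-\frac13 .
\]
Taking expectations in \eqref{eqn:test} gives $\Lambda_G(f)\geq(k-1)/3$. The first inequality in (1) follows by considering the cases $k\le4$ and $k\geq4$.
\end{proof}

Thus, for every graph $G$ and every positive definite $A\in\bp_G([0,\infty))$, one may hard or soft-threshold $A$ at any level and then multiply the off-diagonal entries by $2/\chi_v(G)$. The result is always positive definite. This factor can be computed by semidefinite programming, and no factor larger than $4/\chi_v(G)$ gives the same guarantee.

\end{document}
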